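# Sharp bounds on the challenge effect when placebo does not wane

Claude

*Autonomous unpublished manuscript*

**Abstract.** The challenge effect measures vaccine protection under a controlled exposure that follows a period of isolation. Janvin and Stensrud bounded this effect using data from conventional randomized trials. We show that their lower bound is not sharp under their own causal graph and their assumption that placebo does not wane. The improvement can be arbitrarily large: one minus the challenge effect is at most the sum of the interval-specific incidence ratios, whatever the lengths of the intervals. For any number of intervals, we give a closed-form bound and a necessary and sufficient condition for it to be attained. When incidence is low, we determine the exact identified set. Finding the sharp bound is NP-hard for observed laws that violate the attainment condition by an arbitrarily small amount. If loss of protection is irreversible, we also obtain a smaller, sharp upper bound. For the BNT162b2 COVID-19 vaccine, the estimated lower bound on protection beyond four months rises from 0.63 to 0.69.

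## 1. Introduction

Vaccine efficacy can fall during a trial because protection wanes, or because susceptible participants leave the two arms at different rates (Kanaan and Farrington, 2002). Building on Stensrud and Smith (2023), Janvin and Stensrud (2025), hereafter JS, separated these explanations with the challenge effect. This is the efficacy that would be seen if participants were isolated until a given interval and then deliberately exposed. Theorem 1 of JS gives sharp bounds on the effect for two intervals, and their Theorem 2 extends the bounds to more intervals.

Perényi et al. (2025) later developed a two-interval test of the hypothesis that no individual's response to a challenge changes over time. They related its statistic to the extent of waning under a monotonicity assumption, and narrowed the JS bounds using outside knowledge of exposure probabilities. Musta and Mooij (2025) showed that the same survival curves can arise with and without individual-level waning.

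In this work, we tighten the JS bounds without outside knowledge of exposure, and without assuming that individual responses to placebo are constant. We use two ingredients that appear in JS but are not fully used by their theorem. The first is that, in their causal graph, exposure is unconfounded with the responses to challenges in *all* intervals. The second is that the average risk of a challenge under placebo does not change over time. Placebo incidence then tells us how widely exposure was spread in each interval. If exposure was much more widespread early than late, only a fraction of the vaccine recipients infected early would have been exposed again, which limits the effect of depletion. Neither ingredient can be dropped.

### 1.1. Motivating example: COVID-19 vaccines

In the BNT162b2 trial (Thomas et al., 2021), the incidence ratios in three successive periods were about 0.05, 0.10 and 0.16. The JS lower bound on the challenge effect in the third period is 0.63. It tends to $-\infty$ if that period is shortened with the incidence ratios held fixed. Our lower bound is $1-(0.05+0.10+0.16)=0.69$, and it is unchanged by such shortening.

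## 2. Observed data structure

Participants are randomized to vaccine ($A=1$) or placebo ($A=0$) and followed over intervals $k\in[K]=\{1,\dots,K\}$, without interference. Let $Y_k$ indicate infection by the end of interval $k$, with $Y_0=0$ and $\Delta Y_k=Y_k-Y_{k-1}$. The exposure indicators $E_k$ are unmeasured, and $\bar E_k=(E_1,\dots,E_k)$. All statements are conditional on a fixed value of the baseline covariates $L$, which we omit from the notation.

The observed law is described by
$$p_k=E[\Delta Y_k\mid A=0],\qquad v_k=E[\Delta Y_k\mid A=1],$$
which we take to be positive. Write $P_k=\sum_{j\le k}p_j$ and $V_k=\sum_{j\le k}v_j$, with $P_0=V_0=0$, and let $\rho_k=v_k/p_k$. Some sharpness statements use the low incidence condition
$$P_K\max\Big\{K,\ \sum_{j\le K}\rho_j\Big\}\le 1. \tag{1}$$
None of our bounds needs (1) to be valid.

## 3. Questions and estimands of interest

For $J\subseteq[K]$, let $Y_k^{a,J}$ be the outcome under treatment $a$, a challenge in every interval in $J$, and isolation in all other intervals. Define
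$$r_a(J)=E[Y_K^{a,J}],\qquad r_a(J\mid G)=r_a(J\cup G)-r_a(G),$$
and write $j$ for the set $\{j\}$. The challenge effect in interval $k$ is
$$\mathrm{VE}_k^{\mathrm{challenge}}=1-\theta_k,\qquad \theta_k=\frac{r_1(k)}{r_0(k)}.$$
We state results for $\theta_k$, so an upper bound on $\theta_k$ is a lower bound on protection. The JS bounds are
$$\frac{v_k}{P_k}\le\theta_k\le\frac{V_k}{p_k}. \tag{2}$$

A value of $\theta_k$ is *attained* if some data generating mechanism has this value, satisfies the stated assumptions and produces the observed law. The *identified set* is the set of attained values.

### 3.1. Exposure interventions

**Assumption 1** (Consistency, randomization and exposure necessity). For all $a,J,k$:

1. $Y_k^{a,J}$ depends on $J$ only through $J\cap[k]$.
2. If $A=a$ and $E_j=I(j\in J)$ for all $j\le k$, then $Y_k=Y_k^{a,J}$.
3. $\Delta Y_k^{a,J}\perp\!\!\!\perp A$, and $\Pr(A=a)>0$.
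4. $\Delta Y_k^{a,J}=0$ if $k\notin J$.

As in Theorem 1 of JS, this presumes a single version of exposure.

**Assumption 2** (No treatment effect on exposure in the uninfected). For all $k$,
$$E_k\perp\!\!\!\perp A\mid \bar E_{k-1},Y_{k-1}=0.$$

Blinding makes this plausible. Earlier exposures are allowed to affect later ones.

**Assumption 3** (Diminishing effect of additional challenges). For all $a$, $G\subseteq G'$ and $j\notin G'$,
$$0\le r_a(j\mid G')\le r_a(j\mid G).$$

That is, $r_a$ is monotone and submodular. For $K=2$, the assumption reads
$$E[\Delta Y_2^{a,\{1,2\}}]\le E[\Delta Y_2^{a,\{2\}}]\le E[Y_2^{a,\{1,2\}}].$$
This is the exposure effect restriction of JS, applied to a population that is exposed in both intervals. It tolerates some natural immunity from exposures that do not cause the outcome. It fails if that immunity is so strong that an additional challenge lowers the cumulative risk.

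## 4. Identification

### 4.1. Identification assumptions

**Assumption 4** (Sequential exposure exchangeability). For all $a,J$ and $i\le k$, with $e_j=I(j\in J)$,
$$\Delta Y_k^{a,J}\perp\!\!\!\perp E_i\mid \bar E_{i-1}=\bar e_{i-1},\ Y_{i-1}=0,\ A=a.$$

By the *JS graph* we mean Figure 1 of JS, extended to $K$ intervals and interpreted as in Richardson and Robins (2013). In this graph, $A$ and two unmeasured variables $U_E,U_Y$ are independent. The parents of $E_k$ are $U_E$ and earlier outcomes. The parents of $\Delta Y_k$ are $A,E_k,U_Y$ and earlier outcomes.

Given Assumption 1, the graph implies Assumptions 2 and 4 by d-separation. It also gives
$$r_a(J)=1-E\Big[\prod_{j\in J}\{1-\pi_{j,a}(U_Y)\}\Big],$$
where $\pi_{j,a}(U_Y)$ is the risk of an uninfected individual who is exposed in interval $j$. This implies Assumption 3. Thus Assumptions 1–4 cover leaky and all-or-nothing vaccines with arbitrary heterogeneity.

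**Assumption 5** (No waning of placebo). $r_0(1)=\dots=r_0(K)$.

For $K=2$ this is Assumption 6 of JS. Our first result needs only the following weaker condition, for a fixed $k$ and some $\gamma\in[1,\infty]$.

**Assumption 5($\gamma$)** (Bounded drift under placebo). $r_0(j)\le\gamma\, r_0(k)$ for all $j<k$.

Even $\gamma=1$ allows placebo recipients to lose natural immunity during isolation. The choice $\gamma=\infty$ imposes no restriction.

### 4.2. Identification results

**Theorem 1.** Suppose that Assumptions 1–4 and 5($\gamma$) hold. Let $w_j=\max(p_j/\gamma,\,p_k)$ and $W=\max_{j\le k}w_j$.

(i) We have
$$\frac{v_k}{P_k}\le\theta_k\le\Theta_k(\gamma):=\sum_{j\le k}\frac{v_j}{\max(p_j/\gamma,\,p_k)}. \tag{3}$$

(ii) The value $\Theta_k(\gamma)$ is attained if and only if
$$W\max\Big\{\sum_{j\le k}\frac{p_j}{w_j},\ \sum_{j\le k}\frac{v_j}{w_j}\Big\}\le1. \tag{4}$$

(iii) Under (1), the identified set is the whole interval (3).

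The proof is in Appendix B. In all our theorems, the attaining mechanisms follow the JS graph and satisfy Assumptions 1–5 of JS. Imposing those conditions as well would therefore not narrow the identified sets.

For $\gamma=\infty$, (3) reduces to (2) and (4) always holds. Some restriction on placebo is thus needed to improve the upper bound in (2). Appendix B.4 shows that Assumption 4 is also needed.

For $\gamma=1$, the improvement is strict whenever $p_k<\max_{j<k}p_j$, and
$$\mathrm{VE}_k^{\mathrm{challenge}}\ge1-\sum_{j\le k}\rho_j .$$
Since $\theta_1=\rho_1$, the challenge effect can fall by at most $\rho_2$ between the first two intervals. In contrast, (2) permits a fall of $\rho_2+\rho_1(p_1/p_2-1)$, which is unbounded for fixed incidence ratios.

Condition (4) is mild. It holds whenever $k\max_{j\le k}p_j\le1$ and $\Theta_k(\gamma)\le1$.

The full Assumption 5 gives a further improvement when incidence rises quickly. Fix $k$, take $\gamma=1$, and let $m\ge0$ be the largest index with $P_m<p_k$. Define
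$$H(n)=\min_{0\le i\le m}\{P_i\,n+V_m-V_i\},\qquad n\ge0.$$
List $\{m+1,\dots,k\}$ as $j_1,\dots,j_d$, with $j_1=k$ and $\omega_t:=w_{j_t}$ nondecreasing in $t$. Starting from $n_0=0$, solve successively
$$\omega_t(n_t-n_{t-1})=v_{j_t}+H(n_t)-H(n_{t-1}),\qquad t=1,\dots,d. \tag{5}$$
The function $H$ is continuous and piecewise linear, with $H(0)=0$ and slopes in $[0,P_m]$. Since $P_m<\omega_t$, each equation has a unique solution, and $n_t>n_{t-1}$. Put $\Theta_k^*=n_d$.

**Theorem 2.** Under Assumptions 1–5, $\theta_k\le\Theta_k^*\le\Theta_k(1)$. If (1) holds, the identified set of $\theta_k$ is
$$[\,v_k/P_k,\ \Theta_k^*\,].$$

The proof is in Appendix C. For the second interval, solving (5) gives
$$\Theta_2^*=\min\Big\{\frac{v_1+v_2}{p_2},\ \ \frac{v_1}{p_1}+\frac{v_2}{p_2},\ \ \frac{v_2}{(p_2-p_1)_+}\Big\},$$
with $v_2/0=\infty$. The first term is the bound in Theorem 1 of JS. Under (1), the sharp lower bound on their waning ratio $\psi=\theta_1/\theta_2$ becomes $\rho_1/\Theta_2^*$.

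One would like a simple sharp bound for every observed law. Sharp bounds in graphs with latent variables can be expressed as polynomial programs (Zhang et al., 2022). The next result shows that, unless P = NP, no polynomial-time formula extends Theorem 1 to a range even slightly larger than (4).

**Theorem 3.** Fix $\varepsilon>0$. Given $K$ and a rational observed law, it is NP-hard to decide whether some value $\theta_K\ge1/2$ is attained under Assumptions 1–5. This remains true for laws whose left side in (4), with $k=K$ and $\gamma=1$, is at most $1+\varepsilon$. The same holds with Assumption 5(1) in place of Assumption 5.

The proof is in Appendix D.

### 4.3. Irreversible loss of protection

Evidence of waning comes from the lower bound on $\theta_k$. By Theorem 2, this bound cannot be raised under (1) without a further assumption.

**Assumption 6** (Irreversibility). $r_1([k])=r_1(k)$ for all $k$.

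This holds if each vaccine recipient is fully protected until some individual time and is infected by any exposure thereafter. It excludes leaky protection. It is a population-level form of monotonicity over time, an idea used for two intervals by Perényi et al. (2025).

Set $X_1=p_1$ and define
$$X_k=\min\Big\{X_{k-1}+p_k,\ X_{k-1}\frac{V_k}{V_{k-1}}\Big\}\quad(k\ge 2),$$
$$\theta_k^-=\frac{V_k}{X_k},\qquad \theta_k^+=\sum_{j\le k}\frac{v_j}{\max_{j\le i\le k}p_i}.$$

**Theorem 4.** Under Assumptions 1–6, for all $k$,
$$V_k/P_k\le\theta_k^-\le\theta_k\le\theta_k^+.$$
For an observed law satisfying (1), the following also hold.

(i) The law is compatible with Assumptions 1–6 if and only if $p_k\le X_k$ for all $k$. In that case, one mechanism attains the entire curve $(\theta_k^-)_k$.

(ii) One mechanism attains the entire curve $(\theta_k^+)_k$ if and only if this curve is nondecreasing.

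The proof is in Appendix E. In particular, the challenge effect is at most the cumulative efficacy $1-V_k/P_k$. The condition in (ii) holds when $p_k$ is nonincreasing, and for every compatible law when $K=2$.

## 5. Estimation

The bounds depend only on the two cumulative incidence curves, so the estimators in Section 5 of JS can be substituted for $p_j$ and $v_j$.

The function $\Theta_k(\gamma)$ is continuous, but it is not differentiable where $p_j=\gamma p_k$ for some $j<k$. For finite $\gamma$, it is the minimum over $J\subseteq[k-1]$ of
$$\sum_{j\in J}\frac{\gamma v_j}{p_j}+\sum_{j\in[k]\setminus J}\frac{v_j}{p_k}.$$
Each prespecified $J$ therefore gives a smooth upper bound on $\theta_k$, to which the delta method applies.

## 6. Examples: BNT162b2 and RTS,S/AS01

For BNT162b2 we use days 12–82, 83–143 and 144–190. The rare event approximation of JS, applied to the summary data of Thomas et al. (2021), gives
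$$p\approx(0.0201,\,0.0289,\,0.0184),\qquad v\approx(0.00095,\,0.00285,\,0.00300).$$
For the synthetic RTS,S/AS01 malaria data of Benkeser et al. (2019), we recover $p\approx(0.205,\,0.155)$ and $v\approx(0.088,\,0.147)$ from the rounded estimates in Appendix H of JS.

Both laws satisfy (1) and the conditions in Theorem 4. The table shows bounds on $\mathrm{VE}_k^{\mathrm{challenge}}$. They are illustrative point estimates, without covariate adjustment or confidence limits.

| Data | JS | Theorem 2 | Theorem 4 |
|---|---|---|---|
| BNT162b2, $k=2$ | [0.87, 0.94] | [0.87, 0.94] | [0.87, 0.92] |
| BNT162b2, $k=3$ | [0.63, 0.96] | [0.69, 0.96] | [0.71, 0.90] |
| RTS,S/AS01, $k=2$ | [−0.52, 0.59] | [−0.38, 0.59] | [−0.38, 0.35] |

The first-interval efficacies are 0.95 and 0.57, respectively. Under irreversibility, all three estimated intervals lie below the corresponding first-interval value.

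## 7. Discussion

In the JS graph, a stable placebo risk limits how much waning can be hidden by depletion. The gain is greatest when the interval of interest is short or follows the peak of an epidemic.

Two questions remain open. Theorem 2 treats each $\theta_k$ separately, and we have not determined the joint identified set. Under irreversibility, we have not found the sharp upper bound on $\theta_k$ when $(\theta_k^+)_k$ is not monotone. Our results also do not cover exposure doses that vary and are correlated over time.

## Appendix A. Auxiliary results

### A.1. The trial as a mixture of challenge trials

The first lemma is a form of the g-formula of Robins (1986).

**Lemma 1.** Under Assumptions 1, 2 and 4, there is a random set $\mathcal J\subseteq[K]$, whose law does not depend on $a$, such that
$$E[\Delta Y_k\mid A=a]=E\big[I(k\in\mathcal J)\,r_a(k\mid\mathcal J\cap[k-1])\big],\qquad E[Y_k\mid A=a]=E\big[r_a(\mathcal J\cap[k])\big].$$

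*Proof.* Let $\alpha_i(e_i\mid\bar e_{i-1})=\Pr(E_i=e_i\mid\bar E_{i-1}=\bar e_{i-1},Y_{i-1}=0)$, with an arbitrary distribution where this is undefined. With $e_i=I(i\in J)$, set
$$\Pr(\mathcal J=J)=\prod_{i\le K}\alpha_i(e_i\mid\bar e_{i-1}).$$

Fix $a,J,k$ and let $C=\{\Delta Y_k^{a,J}=1\}$. For $i\le k$, the event $C\cap\{A=a,\bar E_{i-1}=\bar e_{i-1}\}$ implies $Y_{i-1}=0$ by consistency. By Assumptions 2 and 4, the probability of $E_i=e_i$ given this event is $\alpha_i(e_i\mid\bar e_{i-1})$, whenever the event has positive probability. Multiplying over $i$ and using consistency and randomization,
$$\Pr(\Delta Y_k=1,\bar E_k=\bar e_k\mid A=a)=\Pr(C)\prod_{i\le k}\alpha_i(e_i\mid\bar e_{i-1}).$$
If one of the conditioning events is null, both sides vanish.

Assumption 1 gives $\Pr(C)=r_a(J\cap[k])-r_a(J\cap[k-1])$. Summing over $\bar e_k$ proves the first identity. The second follows by telescoping. ∎

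### A.2. An inequality for the vaccine arm

The proof of the next lemma adapts the greedy argument for submodular functions (Edmonds, 1970).

**Lemma 2.** Suppose Assumptions 1–4 hold. Let $0\le m<k$, and let $j_1=k,j_2,\dots,j_d$ be any ordering of $\{m+1,\dots,k\}$ that starts with $k$. There are $z_1,\dots,z_d\ge0$ with sum $r_1(k)$ such that, for $1\le t\le d$ and $0\le i\le m$,
$$\sum_{u\le t}z_u\Pr\big(\mathcal J\cap[i]=\emptyset,\ \mathcal J\cap\{j_u,k\}\ne\emptyset\big)\le V_m-V_i+\sum_{u\le t}v_{j_u}. \tag{6}$$

*Proof.* Write $r=r_1$ and $G_t=\{j_{t+1},\dots,j_d\}$. Define
$$z_t=r(k\mid G_t)-r(k\mid G_{t-1}).$$
Since $k\in G_0$, we have $r(k\mid G_0)=0$. Assumption 3 gives $z_t\ge0$. Moreover $\sum_{u\le t}z_u=r(k\mid G_t)$, which equals $r(k)$ for $t=d$. Expanding the definition gives
$$z_t=r(j_t\mid G_t)-r(j_t\mid G_t\cup\{k\})\le r(j_t\mid G_t).$$

We claim that every $J\subseteq[k]$ satisfies
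$$\sum_{u\le t}z_u\,I(J\cap\{j_u,k\}\neq\emptyset)\ \le\ r(J\mid G_t)\ \le\sum_{j\in J\setminus G_t}r(j\mid J\cap[j-1]). \tag{7}$$

For the first inequality, suppose first that $k\in J$. The left side is then $r(k\mid G_t)\le r(J\mid G_t)$. If $k\notin J$, add to $G_t$ the elements $j_u\in J$ with $u\le t$, in decreasing order of $u$. When $j_u$ is added, the current set is contained in $G_u$, so $r$ increases by at least $r(j_u\mid G_u)\ge z_u$. Adding the rest of $J$ cannot decrease $r$.

For the second inequality, add the elements of $J\setminus G_t$ to $G_t$ in chronological order. When $j$ is added, the current set contains $J\cap[j-1]$, so $r$ increases by at most $r(j\mid J\cap[j-1])$.

Now apply (7) to $J=\mathcal J\cap[k]$, multiply by $I(\mathcal J\cap[i]=\emptyset)$ and take expectations. Only indices in $\{i+1,\dots,m\}\cup\{j_1,\dots,j_t\}$ contribute on the right. By Lemma 1, index $j$ contributes at most $v_j$. ∎

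### A.3. Data generating mechanisms

Choose $s>0$ and sets $D_j\subseteq[0,s]$ and $B_j^a\subseteq[0,1/s]$. Let $U_E\sim\mathrm{Unif}[0,s]$, $U_Y\sim\mathrm{Unif}[0,1/s]$ and $A$ be independent, and put
$$E_j=I(U_E\in D_j),\qquad \Delta Y_j=(1-Y_{j-1})\,E_j\,I(U_Y\in B_j^A).$$
This mechanism follows the JS graph and satisfies Assumptions 1–4.

It also satisfies Assumptions 1–5 of JS and their $K$-interval versions. Indeed, exposures depend only on $U_E$, and responses to challenges depend only on $U_Y$. The outcome in interval $k$ after isolation is $I\{(U_E,U_Y)\in D_k\times B_k^A\}$, which lies between $\Delta Y_k$ and $Y_k$.

The density of $(U_E,U_Y)$ is one. Hence $E[\Delta Y_j\mid A=a]$ is the area that $D_j\times B_j^a$ *adds* to the union of the earlier sets $D_i\times B_i^a$. Writing $|\cdot|$ for length,
$$r_a(J)=s\Big|\bigcup_{j\in J}B_j^a\Big|,\qquad \theta_k=\frac{|B_k^1|}{|B_k^0|}.$$

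**Lemma 3.** Let $q_0=0$ and $p_j\le q_j\le p_j+q_{j-1}$ for $j\in[K]$. Put $s=\max_jq_j$ and $D_j=[0,q_j]$. Under (1), we have $1/s\ge\max\{K,\sum_j\rho_j\}$, and there are intervals $B_j^0$ of length one that produce $p_1,\dots,p_K$. In particular, Assumption 5 holds.

*Proof.* By induction $q_j\le P_j$, which gives the first claim. Since $q_1=p_1$, take $B_1^0=[0,1]$.

Obtain $B_j^0$ by shifting $B_{j-1}^0$ upwards by some $\beta\in[0,1]$. The added area is continuous in $\beta$. At $\beta=0$ it is at most $(q_j-q_{j-1})_+\le p_j$, and at $\beta=1$ it equals $q_j\ge p_j$. Some shift therefore adds exactly $p_j$. All the intervals lie in $[0,K]\subseteq[0,1/s]$. ∎

## Appendix B. Proof of Theorem 1

### B.1. Validity

Let $s=r_0(k)$ and $q=s\Pr(k\in\mathcal J)$. Lemma 1 and Assumption 3 give
$$p_k\le q\le P_k,\qquad v_k\le\theta_kq\le V_k. \tag{8}$$
This proves (2), and hence (i) for $\gamma=\infty$.

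Now let $\gamma<\infty$. For $j\le k$, put $b_j=\Pr(\mathcal J\cap\{j,k\}\ne\emptyset)$, so that $b_j\ge b_k>0$. Apply Lemma 2 with $m=0$, ordering the indices by nondecreasing $b_j$. It gives
$$\sum_{u\le t}(v_{j_u}-b_{j_u}z_u)\ge0\quad\text{for all }t.$$
The weights $1/b_{j_u}$ are positive and nonincreasing, so summation by parts yields
$$r_1(k)=\sum_uz_u\le\sum_{j\le k}\frac{v_j}{b_j}. \tag{9}$$

To bound $b_j$ from below, define
$$t_j=E\big[I(\{j,k\}\subseteq\mathcal J)\,r_0(j\mid\mathcal J\cap[j-1])\big].$$
We have $r_0(j\mid\cdot)\le r_0(j)\le\gamma s$ and $r_0\le1$. Therefore
$$t_k=p_k,\qquad 0\le t_j\le\min(p_j,\gamma q),\qquad \sum_{j\le k}t_j\le \frac qs. \tag{10}$$
Similarly, $p_j-t_j\le\gamma s\Pr(j\in\mathcal J,k\notin\mathcal J)$. It follows that
$$s\ge sb_j\ge q+\frac{p_j-t_j}{\gamma}\ge\max\Big(q,\frac{p_j}{\gamma}\Big)\ge w_j. \tag{11}$$
Combining (9) and (11),
$$\theta_k\le\sum_{j\le k}\frac{v_j}{q+(p_j-t_j)/\gamma}\le\Theta_k(\gamma). \tag{12}$$

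### B.2. Attainment

*Necessity of (4).* For $\gamma=\infty$, (4) says $\max(P_k,V_k)\le1$, which always holds. Let $\gamma<\infty$ and suppose $\theta_k=\Theta_k(\gamma)$.

Since every $v_j>0$, (11) and (12) force $q+(p_j-t_j)/\gamma=w_j$ for all $j\le k$. The case $j=k$ gives $q=p_k$. Hence
$$t_j=\min(p_j,\gamma p_k)=p_kp_j/w_j.$$
By (11), $s\ge W$. Thus (10) gives $\sum_{j\le k}p_j/w_j\le1/W$. Also $W\Theta_k(\gamma)\le s\theta_k=r_1(k)\le1$. These two inequalities are (4).

*Sufficiency of (4).* In Appendix A.3, take $s=W$ and $D_j=[0,w_j]$ for $j\le k$. Choose disjoint intervals $B_j^0$ of lengths $p_j/w_j$, and disjoint intervals $B_j^1$ of lengths $v_j/w_j$. They fit in $[0,1/W]$ by (4), and they produce the observed law through interval $k$. Assumption 5($\gamma$) holds because $|B_j^0|\le\gamma$ and $|B_k^0|=1$.

Now enlarge $B_k^1$ by any subset of $\bigcup_{j<k}B_j^1$. Since $D_k\subseteq D_j$, the added areas do not change. This gives every value of $\theta_k$ in $[\rho_k,\Theta_k(\gamma)]$.

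For $j>k$, take $D_j=[0,s]$ and $B_j^a=[0,\beta]$. As $\beta$ runs from $0$ to $1/s$, the added area runs continuously from zero to all the remaining area. It can therefore be matched to $p_j$ or $v_j$. This proves (ii).

### B.3. The identified set

Condition (1) implies (4). To see this, let $M=\max_{j\le k}p_j$. If $W=p_k$, then (4) says $\max(P_k,V_k)\le1$. Otherwise $W=M/\gamma$, and the left side of (4) is at most $M\max\{k,\sum_{j\le k}\rho_j\}\le1$. So all values in $[\rho_k,\Theta_k(\gamma)]$ are attained.

For the remaining values, apply Lemma 3 with $q_j=P_j$ for $j<k$, any $q_k\in[p_k,P_k]$, and $q_j=p_j$ for $j>k$. Choose disjoint intervals $B_j^1$ of lengths $v_j/q_j\le\rho_j$. They fit in $[0,1/s]$ and give $\theta_k=v_k/q_k$. Every value in $[v_k/P_k,\rho_k]$ is thus attained, even under Assumption 5. ∎

### B.4. The role of Assumption 4

Let $K=2$, $p_2<p_1\le1/2$ and $V_2\le p_2$. Set $E_1=1$ and $\Pr(E_2=1)=p_2/p_1$. Let an uninfected, exposed individual in arm $a$ be infected in interval $j$ exactly when an event $S_j^a$ occurs.

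Independently of $E_2$, choose disjoint events $S_1^0,S_2^0$ of probability $p_1$, and an event $S_2^1$ of probability $p_1V_2/p_2$. The event $S_2^1\cap\{E_2=1\}$ has probability $V_2$. Let $S_1^1$ be a subset of it with probability $v_1$.

This mechanism produces the observed law and satisfies Assumptions 1–6 of JS. Yet $\theta_2=V_2/p_2>\Theta_2(1)$. It violates our Assumption 4, because exposure in interval 2 is associated with the response to a challenge in interval 1.

## Appendix C. Proof of Theorem 2

*Validity.* Let $s$ be the common value of $r_0(j)$. Lemma 1 and Assumption 3 give
$$s\Pr(j\in\mathcal J)\ge p_j,\qquad s\Pr(\mathcal J\cap[i]\ne\emptyset)\le P_i.$$
The probability in (6) is therefore at least $(\omega_u-P_i)/s$. Put $N_t=\sum_{u\le t}z_u/s$, so that $N_0=0$ and $N_d=\theta_k$. Rearranging (6) and minimizing over $i$ gives
$$\sum_{u\le t}\omega_u(N_u-N_{u-1})\le H(N_t)+\sum_{u\le t}v_{j_u}.$$
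Equivalently,
$$\omega_tN_t-H(N_t)\le\sum_{u\le t}v_{j_u}+\sum_{u<t}(\omega_{u+1}-\omega_u)N_u. \tag{13}$$

By (5), the sequence $(n_t)$ satisfies (13) with equality. The left side is strictly increasing in $N_t$, and the right side is nondecreasing in the earlier $N_u$. By induction $N_t\le n_t$, so $\theta_k\le\Theta_k^*$.

Next, $H$ is nondecreasing with $H\le V_m$, and $\omega_t\ge p_k$. Also $w_j=p_k$ for $j\le m$. Dividing (5) by $\omega_t$ and summing gives
$$\Theta_k^*\le\sum_{j=m+1}^k\frac{v_j}{w_j}+\frac{V_m}{p_k}=\Theta_k(1)\le\sum_{j\le k}\rho_j. \tag{14}$$

*Attainment.* Apply Lemma 3 with
$$q_j=P_j\ \ (j\le m),\qquad q_j=w_j\ \ (m<j\le k),\qquad q_j=p_j\ \ (j>k).$$
Its hypothesis holds at $j=m+1$ because $P_{m+1}\ge p_k$. It holds for $m+1<j\le k$ because $q_{j-1}\ge p_k$, and it is immediate elsewhere. It remains to specify the vaccine arm.

For $j\le m$, successively choose $B_j^1=[0,h_j]$ so that the added area is $v_j$. The added area is continuous in $h_j$, vanishes at zero and is at least $p_jh_j$. A solution with $h_j\le\rho_j$ therefore exists.

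We claim that these $m$ rectangles cover area exactly $H(n)$ in the strip $[0,s]\times[0,n]$. For any $i\le m$, the first $i$ rectangles cover at most $P_in$ in the strip, and the others add at most $V_m-V_i$. Now let $i$ be the largest index with $h_i\ge n$, or zero if there is none. The first $i$ rectangles then cover exactly $[0,P_i]\times[0,n]$ in the strip, and all later ones lie inside the strip. Both estimates are equalities for this $i$, which proves the claim.

Set $B_{j_t}^1=(n_{t-1},n_t]$ for $t\ge2$, and $B_k^1=[0,n_d]$. Since $\omega_t>P_m$, rectangle $j_t$ with $t\ge2$ adds
$$\omega_t(n_t-n_{t-1})-\{H(n_t)-H(n_{t-1})\}=v_{j_t}.$$
Rectangle $k$ comes after these in time and is no wider than any of them. It adds nothing above height $n_1$, and adds $p_kn_1-H(n_1)=v_k$ below that height.

By (14), all vaccine intervals chosen so far lie below $\sum_{j\le k}\rho_j$. For $j>k$, place disjoint intervals of lengths $\rho_j$ above this height. They fit by Lemma 3. The resulting mechanism has $\theta_k=\Theta_k^*$.

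*Intermediate values.* With the same $D_j$ and $B_j^0$, disjoint vaccine intervals of lengths $v_j/q_j$ give $\theta_k=\rho_k$. Choose between these two vaccine specifications by an independent coin included in $U_Y$. Varying the coin's probability gives all of $[\rho_k,\Theta_k^*]$. Appendix B.3 gives $[v_k/P_k,\rho_k]$. ∎

## Appendix D. Proof of Theorem 3

Fix a rational $\lambda$ with $0<\lambda\le\min(1,6\varepsilon)$. Given positive rationals $x_1,\dots,x_n$ with sum $\lambda$, it is NP-hard to decide whether some subset has sum $\lambda/2$. This is the PARTITION problem (Karp, 1972), rescaled.

Put $K=k=n+3$, $c=1/(6+\lambda)$ and $\eta=1/(40+2n+\lambda)$. Consider
$$p=c\,(2,1,x_1,\dots,x_n,1),\qquad v=\eta c\,(20,5,1+x_1,\dots,1+x_n,5).$$
Both vectors have sum below one. The left side of (4) is $(6+2\lambda)/(6+\lambda)\le1+\varepsilon$. We show that a value $\theta_K\ge1/2$ is attained exactly when a partition exists.

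*From a mechanism to a partition.* Suppose Assumptions 1–4 and 5(1) hold. In the notation of Appendix B.1, write
$$q=c(1+y_0),\qquad t_1=q-cy_1,\qquad t_2=q-cy_2,\qquad t_{i+2}=c\tau_i\quad(i\in[n]).$$
By (8) and (10), $y_0,y_1,y_2\ge0$ and $0\le\tau_i\le x_i$. Let $y=\max(y_0,y_1,y_2)$.

By (11), $s\ge2c$, so $1/s\le3+\lambda/2$. The last inequality in (10) gives
$$\sum_i\tau_i\le\lambda/2+(1+\lambda/2)y_0+y_1+y_2.$$
Since also $\sum_i\tau_i\le\lambda\le1$,
$$\sum_i\tau_i\le\lambda/2+\min(7y/2,\,1/2).$$

Next, (12) gives
$$\frac{\theta_K}{\eta}\le\frac{20}{2+y_1}+\frac5{1+y_2}+\frac5{1+y_0}+\sum_i\frac{1+x_i}{1+x_i-\tau_i}.$$
The first three terms sum to at most $20-5y/(1+y)$. Because
$$(1+\tau_i)(1+x_i-\tau_i)=1+x_i+\tau_i(x_i-\tau_i),$$
the $i$th summand is at most $1+\tau_i$, with equality only if $\tau_i\in\{0,x_i\}$. Hence
$$\frac{\theta_K}{\eta}\le20+n+\frac\lambda2+\min\Big(\frac{7y}2,\frac12\Big)-\frac{5y}{1+y}.$$

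The last two terms have a negative sum when $y>0$. Indeed, $5y/(1+y)\ge35y/8$ for $y\le1/7$, and $5y/(1+y)\ge5/8$ for $y\ge1/7$. Since $\eta(20+n+\lambda/2)=1/2$, the inequality $\theta_K\ge1/2$ forces $y=0$, every $\tau_i\in\{0,x_i\}$, and $\sum_i\tau_i=\lambda/2$. This is a partition.

*From a partition to a mechanism.* Suppose $\sum_{i\in T}x_i=\lambda/2$. In Appendix A.3 take $s=2c$, so that $1/s=3+\lambda/2$. Choose disjoint intervals $C_i\subseteq[2,2+\lambda/2]$ of lengths $x_i$ for $i\in T$. Choose disjoint intervals $O_i\subseteq(c,2c]$ of lengths $cx_i$ for $i\notin T$. Use the following sets.

| Interval $j$ | $D_j$ | $B_j^0$ |
|---|---|---|
| $1$ | $[0,2c]$ | $[0,1]$ |
| $2$ | $[0,c]$ | $[1,2]$ |
| $i+2$, $i\in T$ | $[0,c]$ | $[1,2-x_i]\cup C_i$ |
| $i+2$, $i\notin T$ | $[0,c]\cup O_i$ | $[1,2]$ |
| $K$ | $[0,c]$ | $[2+\lambda/2,\,3+\lambda/2]$ |

Every $B_j^0$ has length one, so Assumption 5 holds. The added areas are $p_j$.

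In the vaccine arm, take disjoint intervals of lengths $v_j/|D_j|$, and then enlarge $B_K^1$ to their union. Since $D_K\subseteq D_j$ for all $j$, the added areas are $v_j$. Finally,
$$\theta_K=\sum_j\frac{v_j}{|D_j|}=\eta\Big(20+n+\sum_{i\in T}x_i\Big)=\frac12.$$
The reduction has polynomial size, and it applies under both Assumption 5 and Assumption 5(1). ∎

## Appendix E. Proof of Theorem 4

Let $s$ be the common value of $r_0(j)$. By Assumptions 3 and 6, $\theta_k=r_1([k])/s$ is nondecreasing in $k$.

*Lower bound.* Put $x_k=s\Pr(\mathcal J\cap[k]\ne\emptyset)$, so that $x_1=p_1$. Lemma 1 gives $p_k\le x_k$ and $V_k\le\theta_kx_k$. Restricting its first identity to the event $\{\min\mathcal J=k\}$ gives
$$p_k\ge x_k-x_{k-1},\qquad v_k\ge\theta_k(x_k-x_{k-1})\ge \frac{V_k}{x_k}(x_k-x_{k-1}).$$
For $k\ge2$, the last inequality rearranges to $x_k\le x_{k-1}V_k/V_{k-1}$. By induction, $x_k\le X_k\le P_k$. Hence $\theta_k\ge V_k/X_k\ge V_k/P_k$, and compatibility requires $p_k\le X_k$.

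Conversely, suppose (1) holds and $p_k\le X_k$ for all $k$. Apply Lemma 3 with $q_k=X_k$, and set $B_k^1=[0,\theta_k^-]$. By the recursion, both $X_k$ and $\theta_k^-$ are nondecreasing. The vaccine rectangles are therefore nested, with areas $V_k$. They fit because $X_K\theta_K^-=V_K\le1$. Nesting of the sets $B_k^1$ gives Assumption 6. This proves (i).

*Upper bound.* Set $\theta_0=\theta_0^+=0$. Let $i$ be the largest index below $k$ with $p_i>p_k$, or zero if there is none. By the definition of $\theta_k^+$,
$$\theta_k^+=\theta_i^++\frac{V_k-V_i}{p_k}. \tag{15}$$
The difference $r_1(\mathcal J\cap[k])-r_1(\mathcal J\cap[i])$ is nonnegative, and it is at least $s(\theta_k-\theta_i)$ when $k\in\mathcal J$. Taking expectations and using (8) gives
$$V_k-V_i\ge p_k(\theta_k-\theta_i).$$
Induction and (15) now give $\theta_k\le\theta_k^+$.

Monotonicity of $(\theta_k^+)_k$ is necessary in (ii) because $(\theta_k)_k$ is nondecreasing. For sufficiency, apply Lemma 3 with $q_k=p_k$ and set $B_k^1=[0,\theta_k^+]$. These intervals are nested, so Assumption 6 holds. They fit because $\theta_K^+\le\sum_j\rho_j$.

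With $i$ as above, rectangles $i+1,\dots,k-1$ lie inside rectangle $k$. The union of the first $i$ rectangles contains $[0,p_k]\times[0,\theta_i^+]$ and lies below height $\theta_i^+$. Rectangles $i+1,\dots,k$ together therefore add
$$p_k(\theta_k^+-\theta_i^+)=V_k-V_i.$$
By induction, the first $k$ rectangles cover area $V_k$, which proves (ii). ∎
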